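# Sharp volume and heat kernel fluctuations on stable looptrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Archer showed that ball volumes and the on-diagonal heat kernel of the α-stable looptree have logarithmic fluctuations globally and log-logarithmic fluctuations at typical points, but the upper and lower exponents did not match. We determine all eight exponents. For volumes we also identify the limiting constants, and we find the exact Hausdorff and packing gauges. The lower fluctuation of the heat kernel has exponent $-1$, rather than the value $-1/(\alpha+1)$ suggested by volume growth.

## 1. Introduction

Fix $\alpha\in(1,2)$. Let $X$ be the spectrally positive Lévy process with $\mathbb Ee^{-qX_t}=e^{tq^\alpha}$. Let $N$ be the excursion measure of $X$ above its infimum, with local time $-\inf X$. An excursion of duration $\zeta$ codes a looptree $(\mathcal L,d,\nu,\rho)$ of mass $\zeta$. The stable looptree of Curien and Kortchemski [CK] is obtained by conditioning on $\zeta=1$. Let $p_t(x,y)$ be the heat kernel of the Brownian motion constructed on it by Archer [A1]. Balls are open, and we write

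$$V(x,r)=\nu(B(x,r)),\qquad v(r)=V(\rho,r),\qquad \bar p_t(x)=t^{\alpha/(\alpha+1)}p_t(x,x),$$

$$L_1(r)=\log(1/r),\qquad L_2(r)=\log\log(1/r).$$

### Previous results

To my knowledge, the best previous bounds are Theorems 1.2–1.5 of [A1], whose heat kernel estimates use Croydon's general theory [C]. The table shows the exponent of the correction factor. This factor is a power of $L_1$ for extrema over $x$ ("global") and a power of $L_2$ at $\nu$-typical points ("local").

| Quantity | Exponent in [A1] | This paper |
|---|---|---|
| Large volumes, global and local | between $1$ and $\frac{4\alpha-3}{\alpha-1}$ | $1$ |
| Small volumes, global and local | between $-\alpha$ and $1-\alpha$ | $1-\alpha$ |
| Large heat kernel, global | at most $\alpha$ (see the remark below) | $\frac{\alpha-1}{\alpha+1}$ |
| Large heat kernel, local | between $\frac{\alpha-1-\varepsilon}{\alpha+1}$ and $\frac{\alpha}{\alpha+1}$ | $\frac{\alpha-1}{\alpha+1}$ |
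| Small heat kernel, global | between $-\gamma_1$ and $-1$ | $-1$ |
| Small heat kernel, local | at most $-\frac1{\alpha+1}$; no lower bound | $-1$ |

Here $\gamma_1=(3+2\alpha)(2+\alpha)\big(\alpha+\frac{4\alpha-3}{\alpha-1}\big)$.

For the infinite looptree, [A2, §7.4] records log-logarithmic heat kernel bounds without sharp exponents. Kortchemski and Marzouk [KM] computed the fractal dimensions of general Lévy looptrees, and list exact Hausdorff and packing measures among their open questions. See [ACK] for a survey of related models.

### New results

Define

$$\theta_*=\sup\{\theta\ge0:\ N(e^{\theta v(1)}-1)<\infty\},\qquad \kappa=2^\alpha(\alpha-1)^{\alpha-1}\alpha^{-\alpha}.$$

**Theorem 1 (volume).** We have $0<\theta_*<\infty$. Almost surely,

$$\lim_{r\downarrow0}\frac{\sup_xV(x,r)}{r^\alpha L_1(r)}=\frac{\alpha}{\theta_*},\qquad \lim_{r\downarrow0}\frac{\inf_xV(x,r)}{r^\alpha L_1(r)^{1-\alpha}}=\kappa\,\alpha^{1-\alpha},$$

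and for $\nu$-almost every $x$,

$$\limsup_{r\downarrow0}\frac{V(x,r)}{r^\alpha L_2(r)}=\frac1{\theta_*},\qquad \liminf_{r\downarrow0}\frac{V(x,r)}{r^\alpha L_2(r)^{1-\alpha}}=\kappa .$$

**Theorem 2 (heat kernel).** There are deterministic constants $0<c<C<\infty$ such that the following holds almost surely. For all sufficiently small $t$,

$$c\le L_1(t)\inf_x\bar p_t(x)\le C,\qquad c\le L_1(t)^{-\frac{\alpha-1}{\alpha+1}}\sup_x\bar p_t(x)\le C .$$

For $\nu$-almost every $x$,

$$c\le\liminf_{t\downarrow0}L_2(t)\,\bar p_t(x)\le C,\qquad c\le\limsup_{t\downarrow0}L_2(t)^{-\frac{\alpha-1}{\alpha+1}}\,\bar p_t(x)\le C .$$

**Theorem 3 (exact gauges).** Let $\mathcal H$ be the Hausdorff measure with gauge $g_+(r)=r^\alpha L_2(r)$. Let $\mathcal P$ be the packing measure with gauge $g_-(r)=r^\alpha L_2(r)^{1-\alpha}$. There are deterministic constants $0<c<C<\infty$ such that, almost surely, $c\nu\le\mathcal H\le C\nu$ and $c\nu\le\mathcal P\le C\nu$ on Borel sets.

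We do not find a closed form for $\theta_*$ or the optimal constants in Theorems 2 and 3, and we do not treat off-diagonal bounds.

**Remark.** Theorem 1.4 of [A1] also asserts that $\limsup_{t\downarrow0}L_1(t)^{1-\alpha}\sup_x\bar p_t(x)>0$. Theorem 2 shows that this exponent must be divided by $\alpha+1$. For $\alpha$ near 2 the need for a correction is already visible from the volume bound (2) of [A1] quoted below: together with Lemma 4(a), it gives $\sup_x\bar p_t(x)=O(L_1(t)^{\alpha/(\alpha+1)})$. We use no heat kernel estimate from [A1].

There are two main new ingredients. Section 3 constructs a nonnegative function with $\Delta f\ge-f$ whose support has exponentially integrable mass. This bounds the heat kernel from below without any estimate on the resistance to the complement of a ball. Section 4 places $n$ macroscopic sub-looptrees in parallel, at resistance $O(1/n)$ from the root, at a cost only exponential in $n$. Volume and conductance can therefore be large simultaneously, which explains the exponent $-1$.

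## 2. Preliminaries

The three theorems are invariant under rescaling the looptree, so it suffices to prove them $N$-almost everywhere. We identify a looptree with its coding excursion. Constants $c,C$ may change from line to line.

### 2.1 Geometry and Poisson structure

Let $x_t$ be the point coded by time $t$. A jump at time $s$ codes a loop $\gamma$ of length $|\gamma|=\Delta X_s$ with base point $x_s$, and $d(\rho,x_s)\le X_{s-}$. Let $\pi_\gamma$ be the nearest-point projection onto $\gamma$, and put $d_\gamma(x,y)=d(\pi_\gamma x,\pi_\gamma y)$. The definitions of $d$ in [CK] and of the resistance metric $R$ in [A1, §4.1] read

$$d=\sum_\gamma d_\gamma,\qquad R=\sum_\gamma d_\gamma\Big(1-\frac{d_\gamma}{|\gamma|}\Big)\le d. \tag{1}$$

A *sub-looptree* $S$ is the part coded by a time interval on which $X$ makes an excursion above its initial value. It meets the rest of $\mathcal L$ only at its root $z$. For $y\in S$ and $y'\notin S$ we have $R(y,y')=R(y,z)+R(z,y')$, and likewise for $d$.

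We use one earlier estimate [A1, Theorem 1.2]:

$$\liminf_{r\downarrow0}\ r^{-\alpha}L_1(r)^{\alpha}\inf_xV(x,r)>0\quad\text{almost everywhere.} \tag{2}$$

Write $r\mathcal L$ for $\mathcal L$ with lengths multiplied by $r$ and masses by $r^\alpha$. Its heat kernel at time $r^{\alpha+1}t$ is $r^{-\alpha}p_t$. For a set $\mathsf G$ of looptrees, $N(r\mathsf G)=r^{-1}N(\mathsf G)$. Also $N(1-e^{-\theta\zeta})=\theta^{1/\alpha}$. The Lévy measure of $X$ is $\Pi(d\ell)=c_\alpha\ell^{-1-\alpha}d\ell$, where $c_\alpha=\alpha(\alpha-1)/\Gamma(2-\alpha)$.

A *Poisson arc* is an arc to which looptrees are attached by their roots according to a Poisson measure of intensity $dw\,N(dS)$. If the arc has length $\ell$, its total mass is distributed as the hitting time $T_\ell$ of $-\ell$ by $X$. The excursions of $X$ above its infimum, indexed by their *depth* $w=-\inf X$, form such a Poisson measure.

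Suppose $X$ jumps at a stopping time $s$. The excursions of $X_{s+\cdot}-X_s$ of depth $w<\Delta X_s$ code the sub-looptrees attached to the new loop, at arc length $w$ from its base. By the strong Markov property, that loop is a Poisson arc running from its base to its base. This also holds under $N$.

**Spinal decomposition.** Take a Poisson process $(s_i,a_i,b_i)$ on $(0,\infty)^3$ with intensity
$$c_\alpha(a+b)^{-1-\alpha}\,ds\,da\,db.$$
For each atom, form a *spine loop* from two independent Poisson arcs of lengths $a_i$ and $b_i$, both running from an entry point to an exit point. The lengths of the spine loops have intensity $ds\,\ell\,\Pi(d\ell)$. Chain these loops in the order of the $s_i$, starting from a point $o$, and take the completion. Call the result $\mathcal L^\infty$. Let $\mathcal L^h$ be the compact part corresponding to $s_i\le h$, with far endpoint $o_h$.

If $H$ is the height process of the excursion, which is continuous, then

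$$N\int_0^\zeta F(\mathcal L,x_t,\rho,H_t)\,dt=\int_0^\infty\mathbb E\,F(\mathcal L^h,o,o_h,h)\,dh. \tag{3}$$

This is the Bismut decomposition of Duquesne and Le Gall, written for looptrees; compare [KM, §3.1]. The law of the arc lengths is [DL1, Proposition 3.1.3]. The Markov property at $t$ gives the Poisson looptrees on one side of the spine, conditionally on the spine and the other side. Time reversal [DL1, Corollary 3.1.6] gives them on the other side.

We record three further facts.

- The rescaled space $r\mathcal L^h$ has the law of $\mathcal L^{hr^{\alpha-1}}$.
- The law of $\mathcal L^h$ is symmetric in $o$ and $o_h$. Hence any $N$-a.e. property of $(\mathcal L,\rho)$ also holds for $(\mathcal L,x)$, for $\nu$-a.e. $x$. We call this *re-rooting*.
- Concatenating the $a$-arcs, or the $b$-arcs, gives two *boundary paths* from $o$, parametrised by length. In $\mathcal L^\infty$ they are independent Poisson half-lines. The point with parameter $w$ is within distance $w$ of $o$. In $\mathcal L^h$, both paths have length at least $d(o,o_h)$.

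### 2.2 Potentials and the heat kernel

Let $(\mathcal E,\mathcal F)$ be the resistance form of $R$, and let $P_t$ be its semigroup on $L^2(\nu)$. We use the following facts from [K, Chapters 4, 9 and 10]. The kernel $p_t$ is continuous. Functions $\chi\in\mathcal F$ satisfy $|\chi(x)-\chi(y)|^2\le R(x,y)\mathcal E(\chi,\chi)$. The Green function

$$G_z(x,y)=\tfrac12\big(R(z,x)+R(z,y)-R(x,y)\big)$$

satisfies $G_z(x,\cdot)\in\mathcal F$ and $\mathcal E(G_z(x,\cdot),\chi)=\chi(x)-\chi(z)$.

By the spectral theorem, $p_t(x,x)$ is nonincreasing in $t$, and $\mathcal E(p_t(x,\cdot),p_t(x,\cdot))\le p_t(x,x)/t$.

Let $m$ be a finite signed measure of total mass zero. Integrating the Green function identity shows that $Um=-\frac12\int R(\cdot,w)\,m(dw)$ lies in $\mathcal F$ and satisfies $\mathcal E(Um,\chi)=\int\chi\,dm$. Set

$$\|m\|_R^2=\mathcal E(Um,Um)=-\tfrac12\iint R\,dm\,dm.$$

Then $\|\delta_x-\delta_y\|_R^2=R(x,y)$. We need two consequences of these formulas.

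**(O)** Let $S$ be a sub-looptree with root $z$. Two zero-mass measures supported on $S$ and on $S^c\cup\{z\}$ respectively are orthogonal. This follows from the additivity of $R$ across $z$.

**(P)** If $\phi$ is continuous and piecewise linear on a loop $\gamma$, then $\phi\circ\pi_\gamma\in\mathcal F$ and $\mathcal E(\phi\circ\pi_\gamma,\chi)=\int\chi\,d(-\phi'')$.

To check (P), note that for $w\in\gamma$ the second derivative of $R(\cdot,w)$ along $\gamma$ is $2\delta_w-2/|\gamma|$. Also $R(y,w)=R(y,\pi_\gamma y)+R(\pi_\gamma y,w)$. Hence $U(-\phi'')-\phi\circ\pi_\gamma$ is constant.

Call $x$ *$(r,m)$-thin* if some loop $\gamma$ of length at least $2r$ satisfies $\nu\{y:d_\gamma(x,y)<r\}\le m$. By (1), this implies $V(x,r)\le m$.

**Lemma 4.**

(a) If $\mu$ is a probability measure with $\mu\le\nu/m$, then
$$p_t(x,x)\le \frac2m+\frac{\|\mu-\delta_x\|_R^2}{t}.$$
In particular, $p_t(x,x)\le2/V(x,r)+r/t$.

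(b) If $x$ is $(r,m)$-thin and $t\le rV(x,r/32)/32$, then $p_t(x,x)\ge1/(4m)$.

*Proof.* (a) This is the standard argument of [BCK], with a general measure in place of a ball. Put $p=p_t(x,x)$. Then

$$p\le\int p_t(x,\cdot)\,d\mu+\|\mu-\delta_x\|_R\sqrt{p/t}\le\frac1m+\frac p2+\frac{\|\mu-\delta_x\|_R^2}{2t}.$$

For the second claim, take $\mu$ to be $\nu$ normalised on $B(x,r)$. Convexity gives $\|\mu-\delta_x\|_R^2\le r$.

(b) Let $f=(1-d_\gamma(x,\cdot)/r)_+$. Then $\|f\|_2^2\le m$, and $\mathcal E(f,f)=2/r$ by (P). For $\chi=f-P_tf$, the spectral theorem gives $\mathcal E(\chi,\chi)\le2/r$ and $\|\chi\|_2^2\le2t/r$. Averaging over $B(x,r/32)$ yields

$$|\chi(x)|\le\frac{\|\chi\|_2}{V(x,r/32)^{1/2}}+\Big(\frac r{32}\cdot\frac2r\Big)^{1/2}\le\frac12 .$$

Therefore $\frac14\le (P_tf(x))^2\le m\,p_{2t}(x,x)\le m\,p_t(x,x)$. ∎

### 2.3 Two Borel–Cantelli lemmas

In this subsection $r_k=\beta^k$ for a fixed $\beta\in(0,1)$.

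**Lemma 5.** Let "$x$ is $k$-bad" be a measurable property of $(\mathcal L,x,\rho)$. Suppose that for every $h$ it holds for $(\mathcal L^h,o,o_h)$ with probability at most $q_k$. Let $\mathrm{Bad}_k$ be the set of $k$-bad points. Then, $N$-a.e.:

(a) $\nu(\mathrm{Bad}_k)\le k^2q_k$ for all large $k$.

(b) If $\sum_k q_k<\infty$, then $\nu$-a.e. point is $k$-bad for only finitely many $k$.

(c) If $q_k=O(r_k^{\alpha+\eta})$ for some $\eta>0$, then for each $\varepsilon>0$ and all large $k$, every ball of radius $\varepsilon r_k$ contains a point that is not $k$-bad.

*Proof.* By (3), $N(\nu(\mathrm{Bad}_k);\ \sup H\le h_0)\le h_0q_k$ for every $h_0$. Markov's inequality and Borel–Cantelli give (a) and (b). Part (c) follows from (a) and (2). ∎

**Lemma 6.**

(a) Let $E_k$ be an event determined by $X$ on $[0,\delta_k]$, where $\delta_k\to0$ and $\mathbb P(E_k)\ge k\delta_k$ for large $k$. Then $N$-a.e., for all large $k$, the increments of the excursion realise $E_k$ on some subinterval of $(0,\zeta)$.

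(b) Suppose $\mathsf G_k\subset\{\zeta\le Ck\}$ and $N(\mathsf G_k)\ge r_k^{\alpha-\eta}$ for large $k$, where $0<\eta<\alpha$. Then $N$-a.e., for all large $k$, some sub-looptree belongs to $r_k\mathsf G_k$.

(c) Let $\beta=1/2$. Suppose that $\varepsilon_k>0$ is nonincreasing, that $N(\mathsf G_k)<\infty$, and that $\sum_k\varepsilon_kN(\mathsf G_k)=\infty$. Then $N$-a.e., for $\nu$-a.e. $x$, there are infinitely many $k$ such that a sub-looptree in $r_k\mathsf G_k$ has its root within distance $\varepsilon_kr_k$ of $x$.

*Proof.* (a) Under $\mathbb P$, a fixed time interval $J$ contains $\lfloor|J|/\delta_k\rfloor$ independent trials. The probability that all fail is at most $e^{-k|J|/2}$ for large $k$. Apply Borel–Cantelli to every interval with rational endpoints. Each excursion interval of $X$ contains one of these.

(b) Put $\delta_k=(Ck+1)r_k^\alpha$. Let $E_k$ be the event that $X$ completes an excursion in $r_k\mathsf G_k$ by time $\delta_k$. It occurs if, among the excursions of depth at most $r_k$, at least one lies in $r_k\mathsf G_k$ and those outside $r_k\mathsf G_k$ have total duration at most $r_k^\alpha$. Thus
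$$\mathbb P(E_k)\ge(1-e^{-N(\mathsf G_k)})\,\mathbb P(T_1\le1),$$
and (a) applies.

(c) Consider the event that a member of $r_k\mathsf G_k$ is attached to the first boundary path at a parameter in $(\varepsilon_kr_k/2,\varepsilon_kr_k]$. These events are independent, with probabilities $1-e^{-\varepsilon_kN(\mathsf G_k)/2}$, so infinitely many occur. For each fixed $h$ and all large $k$, the interval lies in $\mathcal L^h$. Now use (3). ∎

## 3. A subsolution with small support

Call a looptree a *trap* if $1<\zeta\le2$ and $\sup_yd(\rho,y)\le D$. Fix $D$ large enough that $\tau:=N(\text{traps})>0$. Note that $\tau<\infty$.

**Proposition 7.** We have $\theta_*>0$. Moreover, for all $h,r,\lambda>0$, the heat kernel of $\mathcal L^h$ satisfies

$$\mathbb P\Big(\inf_{y\in B(o,r/2)}p_{r^{\alpha+1}}(y,y)<\frac1{\lambda r^{\alpha}}\Big)\le Ce^{-c\lambda}.$$

Like Archer's volume upper bound, the proof uses a subcritical exploration. Ours prunes long loops, in the spirit of the pruning of Lévy trees at nodes [AD]. By scaling we take $r=1$.

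### Step 1: cutting arcs

Let $K\ge\max(4,2D)$ be a constant, to be fixed in Step 2. Call a loop *long* if its length exceeds $K$. A trap contains no long loop.

Consider an arc of length $\ell$ with attached looptrees. Call it *cut* if $\ell>K$ and each of its two ends has a trap attached at arc distance less than $\ell/2-1$. In that case, *select* the trap nearest to each end. If these traps are at distances $\xi,\xi'$ from their ends, the *retained part* consists of the two end segments of lengths $\xi+1$ and $\xi'+1$. An arc that is not cut is retained entirely.

In a rooted looptree, regard each loop as an arc from its base to its base. The *core* is the set of $y$ such that $\pi_\gamma y$ is retained for every loop $\gamma$. Let $Q$ be the mass of the core. By (1), $v(1)\le Q$.

For a Poisson arc $I$, let $Q(I)$ be the sum of $Q(S)$ over the looptrees $S$ attached to its retained part.

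### Step 2: exponential moments

We show that, for suitable $K$ and $\theta>0$,

$$N(e^{\theta Q}-1)<\infty,\qquad \mathbb Ee^{\theta Q(I)}\le1+C(|I|\wedge1). \tag{4}$$

The first bound gives $\theta_*>0$.

Say that $y$ is *beyond* $\gamma$ if $\pi_\gamma y$ is not the base of $\gamma$. Let $Q_n$ be the mass of the core points that lie beyond fewer than $n$ long loops. Then $Q_0=0$. There are finitely many long loops, so $Q_n\uparrow Q$. Define $Q_n(I)$ as the corresponding sum over the retained part of $I$. Put

$$u_n=N(e^{\theta Q_n}-1),\qquad M_n(\ell)=\mathbb Ee^{\theta Q_n(I)}\quad\text{for }|I|=\ell.$$

Suppose that $\theta\le u\le\min(1,\tau/4)$ and $u_n\le u$. We claim that

$$M_n(\ell)-1\le C_0u\qquad(\ell>K), \tag{5}$$

where $C_0$ depends only on $\tau$.

Extend the two halves of $I$, each read from its end, to independent Poisson half-lines. On one of them, let $\xi$ be the position of the first trap, and let $Y$ be the sum of $Q_n$ over $[0,\xi+1]$. The variable $\xi$ is exponential with rate $\tau$. Given $\xi$, the other looptrees are Poisson with intensity at most $dw\,N$. Since a trap has mass at most 2,
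$$\mathbb Ee^{\theta Y}\le e^{2\theta}\,\mathbb Ee^{u(\xi+1)}\le e^{3u}\tau/(\tau-u).$$
If $I$ is cut, then $Q_n(I)$ is the sum of the two copies of $Y$. If it is not cut, then one of two segments of length $\ell/2-1$ carries no trap, and conditioning on this only lowers the Poisson intensity. Hence

$$M_n(\ell)-1\le\Big(\frac{e^{3u}\tau}{\tau-u}\Big)^2-1+2e^{-\tau(\ell/2-1)}(e^{u\ell}-1).$$

The last term is at most $2e^\tau u\ell e^{-\tau\ell/4}$. This proves (5).

Now run $X$ until time $T_1$. Whenever it makes a jump larger than $K$, excise that jump together with the path up to the return to the pre-jump level. By the strong Markov property, what remains is a Lévy process $X^K$, distributed as $X$ with its jumps larger than $K$ deleted, run until its hitting time $\sigma$ of $-1$. The excised pieces are Poisson arcs. They arrive independently of $X^K$, at rate $\mathbf 1_{\ell>K}\Pi(d\ell)$.

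The sum of $Q_{n+1}$ over the excursions of $X$ before $T_1$ equals $\sigma$ plus the sum of $Q_n(I)$ over the excised arcs. The exponential formula therefore gives

$$e^{u_{n+1}}=\mathbb Ee^{\sigma(\theta+J_n)},\qquad J_n=\int_K^\infty(M_n(\ell)-1)\,\Pi(d\ell).$$

Put $m_K=\int_K^\infty\ell\,\Pi(d\ell)$ and

$$\Psi(u)=m_Ku-\int_0^K(e^{u\ell}-1-u\ell)\,\Pi(d\ell).$$

The process $\exp(uX^K_t+t\Psi(u))$ is a positive martingale, so $\mathbb Ee^{\sigma\Psi(u)}\le e^u$.

Fix $K\ge\max(4,2D,4C_0)$. Then (5) gives $J_n\le C_0um_K/K\le um_K/4$. Next choose $u\le\min(1,\tau/4)$ so small that $\Psi(u)\ge um_K/2$. Finally put $\theta=\min(u,um_K/4)$.

With these choices, $u_n\le u$ implies $\theta+J_n\le\Psi(u)$, and hence $u_{n+1}\le u$. Since $u_0=0$, we have $u_n\le u$ for all $n$. Monotone convergence gives (4), using (5) for $\ell>K$ and $M_n(\ell)\le e^{u\ell}$ for $\ell\le K$.

### Step 3: the spine

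Apply the cutting rule separately to the two arcs $I,I'$ of each spine loop of $\mathcal L^\infty$. Call the loop *closed* if both arcs are cut. Closed loops arrive at a rate $\omega\in(0,\infty)$.

Give each spine loop the mark $Q(I)+Q(I')$. Let $Q^*$ be the sum of the marks up to and including the first closed loop. By (4), the intensity $\mathfrak n$ of the marks satisfies

$$\int(e^{\theta q}-1)\,\mathfrak n(dq)\le C\int(\ell\wedge1)\,\ell\,\Pi(d\ell)<\infty.$$

By dominated convergence, we can choose $\theta'\in(0,\theta]$ with $\int(e^{\theta'q}-1)\,\mathfrak n(dq)\le\omega/2$. The marks of the non-closed loops form a subordinator. It is stopped at an independent exponential time of rate $\omega$, so its final value has $\theta'$-exponential moment at most 2. The mark of the first closed loop is independent of this value and has a finite $\theta'$-exponential moment. Thus

$$\mathbb Ee^{\theta'Q^*}<\infty. \tag{6}$$

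### Step 4: the subsolution

We now work in $\mathcal L^h$, where only finitely many loops contain a cut arc. For each such loop $\gamma$, define $\phi_\gamma:\gamma\to[0,1]$ as follows.

- Outside the cut arcs, $\phi_\gamma=1$.
- On a cut arc, $\phi_\gamma=1$ from each end up to the root $z_S$ of the selected trap $S$. It then decreases with slope $-1$, reaching $0$ at a point $w_S$. It is $0$ on the middle part.
- For a closed spine loop we make one change. We set $\phi_\gamma=0$ on the two retained segments adjacent to the exit point, and no longer count their traps as selected.

Then $\phi_\gamma$ is 1-Lipschitz and $\phi_\gamma(\pi_\gamma o)=1$. Moreover $-\phi_\gamma''=\sum_S(\delta_{z_S}-\delta_{w_S})$, where the sum runs over the traps selected on $\gamma$.

For each selected trap let $\mu_S=\nu|_S/\nu(S)$, and put
$$\psi_S=\int G_{z_S}(\cdot,w)\,\mu_S(dw).$$
This function vanishes outside $S$ and takes values in $[0,D]$. Define $f_\gamma=\phi_\gamma\circ\pi_\gamma+\sum_S\psi_S$. When we compute its energy using (P), the terms at $z_S$ cancel. Since $\nu(S)>1$, for $0\le\chi\in\mathcal F$ we obtain

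$$\mathcal E(f_\gamma,\chi)=\sum_S\Big(\int\chi\,d\mu_S-\chi(w_S)\Big)\le\sum_S\int_S\chi\,d\nu. \tag{7}$$

Let $f=\prod_\gamma f_\gamma$. Each $f_\gamma$ equals 1 outside $W_\gamma=\{y:\pi_\gamma y\ne\pi_\gamma o\}$. Any two of the sets $W_\gamma$ are nested or disjoint. If $W_{\gamma'}\subsetneq W_\gamma$, then $\pi_\gamma$ is constant on $W_{\gamma'}$. In that case $W_{\gamma'}$ also avoids the traps selected on $\gamma$, because traps contain no long loop. In particular, the selected traps are pairwise disjoint.

Order the loops so that each $W_\gamma$ comes before the sets it contains. The product of the factors preceding $f_\gamma$ is then a constant $c_\gamma\in[0,1]$ on $W_\gamma$. Telescoping gives

$$f=1+\sum_\gamma c_\gamma(f_\gamma-1).$$

On a trap $S$ selected on $\gamma$, we have $f=c_\gamma(1+\psi_S)\in[c_\gamma,1+D]$. Outside the selected traps, $0\le f\le1$. So (7) yields

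$$\mathcal E(f,\chi)\le\int f\chi\,d\nu\qquad(0\le\chi\in\mathcal F). \tag{8}$$

For nonnegative $\chi\in L^2(\nu)$, (8) gives $\frac d{dt}\langle f,P_t\chi\rangle\ge-\langle f,P_t\chi\rangle$. Hence $P_tf\ge e^{-t}f$, and by continuity this holds everywhere.

The spine has no mass. A point outside the spine with $f>0$ lies in the core of a looptree attached to a retained part of a spine loop, no later than the first closed loop. Therefore $\|f\|_2^2\le(1+D)^2Q^*$. Also, by (1),

$$f(y)\ge\prod_\gamma(1-d_\gamma(o,y))_+\ge1-d(o,y).$$

For $y\in B(o,1/2)$, the Cauchy–Schwarz inequality now gives

$$p_1(y,y)\ge\frac{(P_{1/2}f(y))^2}{\|f\|_2^2}\ge\frac1{4e(1+D)^2Q^*}.$$

Together with (6), this proves Proposition 7. ∎

**Proposition 8.** For $0<\theta<\theta_*$ and all $h,r,\lambda>0$, we have in $\mathcal L^h$
$$\mathbb P(V(o,r)>\lambda r^\alpha)\le C_\theta e^{-\theta\lambda}.$$

*Proof.* By scaling and monotonicity in $h$, it suffices to take $r=1$ and $h=\infty$. Let $s_*$ be the first time $s$ at which $\sum_{s_i\le s}\min(a_i,b_i)\ge1$. Let $Z_s=\sum_{s_i\le s}\min(a_i+b_i,2)$. The parts of the spine loops inside $B(o,1)$ have total length at most $Z_{s_*}$. Conditioning on the spine gives
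$$\mathbb Ee^{\theta V(o,1)}\le\mathbb Ee^{uZ_{s_*}},\qquad u=N(e^{\theta v(1)}-1)<\infty.$$

The subordinator defining $s_*$ is stable of index $\alpha-1$. Thus $\mathbb P(s_*\ge n)\le\exp(q-cnq^{\alpha-1})$ for every $q>0$, so this probability decays faster than any exponential in $n$. The jumps of $Z$ are bounded, so $\mathbb Ee^{2uZ_1}<\infty$. Hence

$$\mathbb Ee^{uZ_{s_*}}\le\sum_{n\ge0}(\mathbb Ee^{2uZ_1})^{(n+1)/2}\,\mathbb P(s_*\ge n)^{1/2}<\infty.$$

Markov's inequality completes the proof. ∎

## 4. Many sub-looptrees in parallel

**Lemma 9.** There is a constant $c_1=c_1(\alpha)>0$ with the following property. Let $\mathsf G\subset\{1<\zeta\le M\}$ be measurable, and let $\varepsilon\in(0,1]$. For every $n\ge1$ there is a set $\mathsf A_n\subset\{1<\zeta\le(M+2)n-2\}$ with

$$N(\mathsf A_n)\ge(c_1\varepsilon N(\mathsf G))^n,$$

each member of which contains disjoint sub-looptrees $S_1,\dots,S_n\in\mathsf G$ whose roots $z_i$ satisfy

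$$d(\rho,z_i)<2\varepsilon,\qquad \Big\|\sum_{i=1}^n(\delta_{z_i}-\delta_\rho)\Big\|_R^2\le3\varepsilon(n-1). \tag{9}$$

*Proof.* Put $\mathsf A_1=\mathsf G$. For $n\ge2$, let $n'=\lfloor n/2\rfloor$, $n''=\lceil n/2\rceil$ and $\delta=\varepsilon/n^2$. Let $s$ be the first time at which the excursion exceeds $\delta$. The remaining path decomposes into excursions above its running infimum, indexed by depth in $(0,X_s)$. Define $\mathsf A_n$ by three conditions.

1. We have $s\le\delta^\alpha$ and $3\delta<X_s\le4\delta$.
2. Exactly two of the subsequent excursions have duration greater than 1. One lies in $\mathsf A_{n'}$ and has depth in $(0,\delta)$. The other lies in $\mathsf A_{n''}$ and has depth in $(\delta,2\delta)$.
3. The other subsequent excursions have total duration at most 1.

*Measure.* By scaling, condition 1 has $N$-measure $c/\delta$. Here $c>0$ by the compensation formula, since $\Pi$ has a positive density. Given the path up to $s$, condition 2 has probability

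$$\delta^2N(\mathsf A_{n'})N(\mathsf A_{n''})\,e^{-X_sN(\zeta>1)}.$$

Condition 3 is conditionally independent of condition 2, and has probability at least $\mathbb P(T_4\le1)>0$. So for some $c_2=c_2(\alpha)\in(0,1]$,

$$N(\mathsf A_n)\ge c_2\,\varepsilon\, n^{-2}N(\mathsf A_{n'})N(\mathsf A_{n''}).$$

Set $c_1=c_2/25$ and $y_n=c_1\varepsilon n^{-2}N(\mathsf A_n)$. Since $n'n''/n^2\ge1/5$, we get $y_n\ge y_{n'}y_{n''}$. Therefore $N(\mathsf A_n)\ge y_n\ge y_1^n$.

*Mass and distances.* The total mass exceeds that of the two distinguished sub-looptrees by at most 2. This gives the mass bound by induction.

The jump at $s$ exceeds $2\delta$, and $d(\rho,x_s)\le X_{s-}\le\delta$. The roots $\rho',\rho''$ of the two distinguished sub-looptrees therefore lie on the loop coded by $s$, within distance $3\delta$ of $\rho$. Along any branch of the recursion the values of $n$ are distinct. Hence $d(\rho,z_i)\le3\varepsilon\sum_{j\ge2}j^{-2}<2\varepsilon$.

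*Energy.* The measure in (9) is the sum of the corresponding measures for the two distinguished sub-looptrees and the measure

$$m_0=n'(\delta_{\rho'}-\delta_\rho)+n''(\delta_{\rho''}-\delta_\rho).$$

These three measures are orthogonal by (O). The triangle inequality gives $\|m_0\|_R^2\le3\delta n^2=3\varepsilon$. Induction finishes the proof. ∎

Let $\mathsf T_n$ denote the set $\mathsf A_n$ obtained when $\mathsf G$ is the set of traps and $\varepsilon=1$. For some constant $C_1>0$,

$$N(\mathsf T_n)\ge e^{-C_1n},\qquad \zeta\le4n\ \text{ and }\ v(D+2)\ge n\ \text{ on }\mathsf T_n. \tag{10}$$

By scaling, (10) implies $\theta_*<\infty$.

**Corollary 10.** Suppose a sub-looptree belonging to $r\mathsf T_n$ has its root $z$ within distance $r/n$ of $x$. Then $p_{r^{\alpha+1}}(x,x)\le C/(nr^\alpha)$.

*Proof.* Let $\mu_i$ be $\nu$ normalised on the rescaled trap $S_i$, and let $\mu=n^{-1}\sum_i\mu_i$. Then $\mu\le\nu/(nr^\alpha)$. By (O) and (9),

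$$n^2\|\mu-\delta_z\|_R^2=\sum_i\|\mu_i-\delta_{z_i}\|_R^2+\Big\|\sum_i(\delta_{z_i}-\delta_z)\Big\|_R^2\le(D+3)rn.$$

Thus $\|\mu-\delta_x\|_R^2\le2(D+4)r/n$. Apply Lemma 4(a). ∎

## 5. Small balls

Put $m(r,\lambda)=\kappa r^\alpha\lambda^{1-\alpha}$. We use de Bruijn's Tauberian theorem [BGT, Theorem 4.12.9] in the following form. If $Y\ge0$ and $-\log\mathbb Ee^{-\theta Y}\sim2\theta^{1/\alpha}$ as $\theta\to\infty$, then $-\log\mathbb P(Y\le\kappa\lambda^{1-\alpha})\sim\lambda$ as $\lambda\to\infty$. Taking $Y=T_2$ and scaling gives, uniformly in $r$,

$$\mathbb P(T_{2r}\le m(r,\lambda))=e^{-(1+o(1))\lambda}. \tag{11}$$

**Proposition 11.** Let $\varepsilon,\beta\in(0,1)$.

(a) In $\mathcal L^h$, uniformly in $h$ and $r$ as $\lambda\to\infty$,
$$\mathbb P\big(d(o,o_h)\ge r,\ V(o,r)\le m(r,\lambda)\big)\le e^{-(1+o(1))\lambda}.$$

(b) Let $r_k=\beta^k$. Then $N$-a.e., for all large $k$, there is an $\big(r_k,\,m(r_k,(\alpha-\varepsilon)L_1(r_k))\big)$-thin point.

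(c) $N$-a.e., $\nu$-a.e. point is $\big(r,\,(1+\varepsilon)^\alpha m(r,(1-\varepsilon)L_2(r))\big)$-thin for arbitrarily small $r$.

*Proof.* (a) By scaling, take $r=1$. Let $Y=\sum v_S(1-w)$, where the sum runs over the looptrees $S$ attached at parameters $w<1$ to the two boundary paths of $\mathcal L^\infty$, and $v_S$ is the function $v$ for $S$. If $d(o,o_h)\ge1$, then $V(o,1)\ge Y$ in $\mathcal L^h$. By the exponential formula and scaling,

$$-\log\mathbb Ee^{-\theta Y}=2\int_0^1N(1-e^{-\theta v(w)})\,dw=2\theta^{1/\alpha}\int_0^1N\big(1-e^{-v(w\theta^{1/\alpha})}\big)\,dw.$$

As $\theta\to\infty$, the last integral increases to $N(1-e^{-\zeta})=1$. The Tauberian theorem applies.

(b) Let $m_k=m(r_k,(\alpha-\varepsilon)L_1(r_k))$, which is less than $r_k^\alpha$ for large $k$. Let $E_k$ be the event that the first jump of $X$ exceeding $2r_k$ occurs before time $r_k^\alpha$, and that $X$ then descends by $2r_k$ within time $m_k$. By (11),
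$$\mathbb P(E_k)=c\,\mathbb P(T_{2r_k}\le m_k)=r_k^{\alpha-\varepsilon+o(1)}.$$
On $E_k$, the loop coded by that jump has an arc of length $2r_k$ carrying mass at most $m_k$. The midpoint of this arc is $(r_k,m_k)$-thin. Apply Lemma 6(a) with $\delta_k=2r_k^\alpha$.

(c) This time put
$$r_k=e^{-k\log^2k},\qquad h_k=r_k^{\alpha-1},\qquad m_k=m\big((1+\varepsilon/2)r_k,\,(1-\varepsilon)\log k\big).$$
Let $E_k$ be the following event concerning the spine loops with $s_i\in(h_{k+1},h_k]$.

- Exactly one of them, $\gamma$, has both arcs longer than $r_k$.
- The others have total length at most $\varepsilon r_k$.
- The looptrees attached to these other loops, or to $\gamma$ within distance $r_k$ of its entry point, have total mass at most $m_k$.

The events $E_k$ are independent. By scaling, the first two conditions have probability bounded below for large $k$. Indeed, loops with both arcs longer than 1 arrive at a positive finite rate, and the other lengths form an independent driftless subordinator.

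Given the first two conditions, the third concerns Poisson arcs of total length at most $(2+\varepsilon)r_k$. By (11), it has probability at least $k^{-(1-\varepsilon)+o(1)}$. So infinitely many $E_k$ occur.

On $E_k$, the point $o$ is $(r_k,\ m_k+\nu(\mathcal L^{h_{k+1}}))$-thin in every $\mathcal L^h$ with $h\ge h_k$. The exponential formula gives $\mathbb Ee^{-\theta\nu(\mathcal L^h)}=\exp(-h\alpha\theta^{1-1/\alpha})$. Hence

$$\mathbb P\big(\nu(\mathcal L^{h_{k+1}})>r_k^\alpha/k\big)\le Ck\,(r_{k+1}/r_k)^{\alpha-1},$$

which is summable. Thus $\nu(\mathcal L^{h_{k+1}})=o(m_k)$ almost surely. Since $L_2(r_k)\sim\log k$, the claim follows from (3). ∎

## 6. Proof of Theorem 1

We have already shown that $0<\theta_*<\infty$. Unless stated otherwise, let $r_k=\beta^k$. Since $V(x,r)$ is monotone in $r$, a bound valid for all large $k$ extends to all small $r$ at the cost of a factor $\beta^{\pm\alpha}$. At the end we let $\beta\uparrow1$, $\varepsilon\downarrow0$ and $\theta\to\theta_*$ along sequences.

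**Large volumes: upper bounds.** Fix $\theta<\theta_*$. Call $x$ $k$-bad if $V(x,r_k)>\lambda_kr_k^\alpha$. By Proposition 8, we may take $q_k=C_\theta e^{-\theta\lambda_k}$ in Lemma 5.

With $\lambda_k=(1+\varepsilon)L_2(r_k)/\theta$, Lemma 5(b) gives the local bound.

With $\lambda_k=(\alpha+\varepsilon)L_1(r_k)/\theta$, Lemma 5(c) gives $\sup_xV(x,(1-\varepsilon)r_k)\le\lambda_kr_k^\alpha$ for large $k$. This is the global bound.

**Large volumes: lower bounds.** Fix $\theta>\theta_*$ and $\varepsilon\in(0,1)$. There is $a>1$ with $c_1\varepsilon N(v(1)>a)>e^{-\theta a}$. Otherwise, since $N(v(1)\wedge1)\le N(\zeta\wedge1)<\infty$, we would have $\theta_*\ge\theta$.

Choose $M$ so that $\mathsf G=\{v(1)>a,\ \zeta\le M\}$ satisfies $c_1\varepsilon N(\mathsf G)\ge e^{-\theta a}$. Lemma 9 gives

$$N(\mathsf A_n)\ge e^{-\theta an},\qquad v(1+2\varepsilon)\ge an\ \text{ on }\mathsf A_n.$$

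Apply Lemma 6(b) to $\mathsf A_{n_k}$ with $n_k=\lfloor(\alpha-\varepsilon)L_1(r_k)/(\theta a)\rfloor$. For all large $k$ we obtain $\sup_xV(x,(1+2\varepsilon)r_k)\ge an_kr_k^\alpha$. This is the global bound.

Apply Lemma 6(c) with $r_k=2^{-k}$, $\varepsilon_k=\varepsilon$ and $n_k=\lfloor(\log k)/(\theta a)\rfloor$, so that $N(\mathsf A_{n_k})\ge1/k$ for large $k$. For $\nu$-a.e. $x$ we obtain $V(x,(1+3\varepsilon)r_k)\ge an_kr_k^\alpha$ infinitely often. This is the local bound.

**Small volumes: upper bounds.** These follow from Proposition 11(b) and (c), since an $(r,m)$-thin point has $V(x,r)\le m$.

**Small volumes: lower bounds.** Call $x$ $k$-bad if $d(x,\rho)\ge r_k$ and $V(x,r_k)\le m(r_k,\lambda_k)$. Proposition 11(a) allows $q_k=e^{-(1+o(1))\lambda_k}$.

With $\lambda_k=(1+\varepsilon)L_2(r_k)$, Lemma 5(b) gives the local bound.

With $\lambda_k=(\alpha+\varepsilon)L_1(r_k)$, Lemma 5(c) gives, for all large $k$,

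$$V(x,(1+\varepsilon)r_k)\ge m(r_k,\lambda_k)\qquad\text{whenever }d(x,\rho)\ge2r_k.$$

By re-rooting, the same holds with some point $\rho'\ne\rho$ in place of $\rho$. For large $k$, every $x$ is at distance at least $2r_k$ from one of these two points. This gives the global bound. ∎

## 7. Proof of Theorem 2

Let $r_k=2^{-k}$. We use the monotonicity of $p_t(x,x)$ in $t$ to interpolate between scales.

**Small values.** Call $x$ $k$-bad if
$$\inf_{y\in B(x,r_k/2)}p_{r_k^{\alpha+1}}(y,y)<\frac1{\lambda_kr_k^\alpha}.$$
Let $A$ be a large constant, and use Proposition 7. Lemma 5(b) with $\lambda_k=A\log k$ gives $\liminf_{t\downarrow0}L_2(t)\bar p_t(x)\ge c$ for $\nu$-a.e. $x$. Lemma 5(c) with $\lambda_k=Ak$ and $\varepsilon=1/2$ gives $L_1(t)\inf_x\bar p_t(x)\ge c$ for all small $t$.

For the reverse bounds, put $\delta=1/(2C_1)$, with $C_1$ as in (10).

If $n_k=\lceil\delta k\rceil$, then $N(\mathsf T_{n_k})\ge ce^{-k/2}\ge r_k$ for large $k$. Lemma 6(b) and Corollary 10 give $\inf_xp_{r_k^{\alpha+1}}(x,x)\le C/(kr_k^\alpha)$ for all large $k$.

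If $n_k=\lceil\delta\log k\rceil$, then $N(\mathsf T_{n_k})\ge ck^{-1/2}$, so Lemma 6(c) applies with $\varepsilon_k=1/n_k$. By Corollary 10, $\nu$-a.e. $x$ satisfies $p_{r_k^{\alpha+1}}(x,x)\le C/(r_k^\alpha\log k)$ infinitely often.

**Large values.** Write $L=L_1$ in the global case and $L=L_2$ in the local case. By Theorem 1, $V(x,r)\ge cr^\alpha L(r)^{1-\alpha}$ for all small $r$. This holds uniformly in $x$ in the global case, and for $\nu$-a.e. $x$ in the local case.

Set $t(r)=c_3r^{\alpha+1}L(r)^{1-\alpha}$. We choose the deterministic constant $c_3$ small enough that $t(r)\le rV(x,r/32)/32$ for small $r$. Lemma 4(a) gives

$$p_{t(r)}(x,x)\le Cr^{-\alpha}L(r)^{\alpha-1}.$$

Lemma 4(b) gives a lower bound of the same order whenever $x$ is $(r,Cr^\alpha L(r)^{1-\alpha})$-thin. In the global case, Proposition 11(b) supplies such a point at every small dyadic scale. In the local case, Proposition 11(c) supplies arbitrarily small such scales at $\nu$-a.e. point. Finally,

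$$r^{-\alpha}L(r)^{\alpha-1}\asymp t(r)^{-\frac\alpha{\alpha+1}}\,L(t(r))^{\frac{\alpha-1}{\alpha+1}}.$$

This proves the remaining bounds. ∎

## 8. Proof of Theorem 3

We follow the usual density scheme, used for random trees in [DL2] and [D]. Recall that the packing premeasure is
$$\mathcal P_0(A)=\lim_{\eta\downarrow0}\ \sup\sum_i g_-(r_i),$$
where the supremum runs over families of disjoint balls with centres in $A$ and radii $r_i\le\eta$. Then $\mathcal P(A)$ is the infimum of $\sum_j\mathcal P_0(A_j)$ over countable covers of $A$. Both gauges are increasing and doubling near 0.

**Lower bounds.** Let $\Omega$ be the set of full $\nu$-measure on which the local limits of Theorem 1 hold. The mass distribution principle, applied on $\Omega$, gives $\nu\le C\mathcal H$.

Each $x\in\Omega$ has arbitrarily small radii $r$ with $V(x,5r)\le Cg_-(r)$. By the $5r$-covering lemma, every $A\subset\Omega$ has outer $\nu$-measure at most $C\mathcal P_0(A)$. Hence $\nu\le C\mathcal P$.

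For the upper bounds it suffices to consider a compact set $A$ not containing $\rho$. Indeed, both measures vanish on $\{\rho\}$, so the bounds for such sets imply that they are finite Borel measures. Inner regularity then extends the bounds to all Borel sets.

**Hausdorff upper bound.** Let $n_j=\lceil\delta\log j\rceil$, with $\delta$ as in Section 7. Call $x$ $k$-bad if $d(x,\rho)\ge2^{-k}$ and

$$V(x,(D+3)2^{-j})<n_j2^{-\alpha j}\quad\text{for all }j\in[k,2k].$$

Suppose $o$ is $k$-bad. By (10), for no such $j$ is a member of $2^{-j}\mathsf T_{n_j}$ attached to the first boundary path in $(2^{-j-1},2^{-j}]$. These intervals are disjoint and $N(\mathsf T_{n_j})\ge cj^{-1/2}$, so we may take $q_k=e^{-c\sqrt k}$. Lemma 5(a) gives $\nu(\mathrm{Bad}_k)\le k^2e^{-c\sqrt k}$ for large $k$.

Split $A$ according to whether $B(x,4^{-k})\subset\mathrm{Bad}_k$.

If this inclusion fails and $k$ is large, then $V(x,r)\ge cg_+(r)$ for some $r\le(D+4)2^{-k}$. The $5r$-covering lemma covers these points by balls whose total gauge is at most $C(\nu(A)+o(1))$.

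Among the remaining points, take a maximal $2\cdot4^{-k}$-separated set. By the global volume lower bound of Theorem 1, it has at most $C4^{\alpha k}k^{\alpha-1}\nu(\mathrm{Bad}_k)$ elements. The resulting cover has total gauge at most $Ck^{\alpha+1}e^{-c\sqrt k}\log k$, which tends to 0.

Therefore $\mathcal H(A)\le C\nu(A)$.

**Packing upper bound.** Now call $x$ $k$-bad if $d(x,\rho)\ge2^{-k}$ and $V(x,2^{-k})\le m(2^{-k},6\log k)$. Proposition 11(a) and Lemma 5(a) give $\nu(\mathrm{Bad}_k)\le k^{-3}$ for large $k$.

Take a packing of $A$ by sufficiently small balls. Let $B(x,r)$ be one of them, with $2^{1-k}\le r<2^{2-k}$.

If $B(x,2^{-k})$ contains a point that is not $k$-bad, then $g_-(r)\le CV(x,r)$. Balls of this kind contribute at most $C(\nu(A)+o(1))$ as the maximal radius tends to 0.

Otherwise $B(x,2^{-k})\subset\mathrm{Bad}_k$, and Theorem 1 gives $g_-(r)\le Ck^{\alpha-1}V(x,2^{-k})$. Balls of this kind contribute at most $C\sum_{k\ge k_0}k^{\alpha-4}$, where $k_0\to\infty$ as the maximal radius tends to 0.

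Therefore $\mathcal P(A)\le\mathcal P_0(A)\le C\nu(A)$. ∎
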